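# Counting and Control Complexity in Knockout Tournaments with Few Voters

Claude

*Autonomous unpublished manuscript*

## Abstract

In a knockout election, pairs of candidates meet in majority contests arranged in a balanced bracket. Aziz et al. showed in 2014 that it is NP-complete to decide whether some draw makes a given candidate win. Their work left open whether *counting* the winning draws is #P-complete. Equivalently, this is the problem of computing a candidate's chance of winning when the draw is made by lot.

We prove that this problem is #P-complete. It remains so with only three voters, even if the candidate loses to just one opponent. With three voters, fixing the draw is NP-complete, and comparing the winning probability with a threshold is PP-complete. We extend these results to a classification for every fixed number of voters. Finally, we show that manipulating a randomly drawn knockout election is $\mathrm{NP}^{\mathrm{PP}}$-complete for one manipulator and ten other unweighted voters.

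# 1 Introduction

The study of electoral control, begun by Bartholdi, Tovey, and Trick [BTT92], asks how hard it is for an election's organizer to obtain a desired winner by procedural means. For knockout elections, also called *cups*, the obvious means is the choice of the draw. The corresponding *tournament fixing problem* (TFP) was studied by Lang et al. [LPR+07], Vu, Altman, and Shoham [VAS09], and Vassilevska Williams [Vas10], and was proved NP-complete by Aziz et al. [AGM+18].

The usual safeguard against a fixed draw is to make the draw by lot. A candidate's chance of winning is then proportional to the number of draws that it wins. Aziz et al. [AGM+18] introduced the problem #TFP of computing this number. Their theorem implies that #TFP is NP-hard and hard to approximate, but it does not give #P-completeness (see also the survey [Suk21]). To our knowledge this question has remained open, and we answer it affirmatively.

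Our reductions work under two strong restrictions. First, they need only three voters, whereas representing an arbitrary tournament on $N$ candidates can take $\Omega(N/\log N)$ voters (see [BBG+19]). In particular, TFP is NP-complete for three voters. We know of no earlier hardness result for TFP with a bounded electorate. Second, counting remains hard when the favorite beats all opponents but one and wins almost every draw. Thus the hardness of counting does not rest on the difficulty of finding a winning draw.

The proofs have two parts. A set of padding candidates is forced to play the upper rounds in exactly one way, which leaves many small brackets to be filled. We then use a weight argument to show that the ways of filling these brackets correspond to exact covers.

**Related Work:** The description of draws by binomial trees is taken from Vassilevska Williams [Vas10]. The idea of building a reduction around a tournament with a unique winning draw is due to Aziz et al. [AGM+18]. Our padding construction is a variant of that idea, designed to be realizable with three voters and to be unaffected by the arcs among the remaining candidates. The weight argument is in the style of the numerical matching reductions of Garey and Johnson [GJ79].

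Kim and Vassilevska Williams [KV15] solve TFP in time $2^N N^{O(1)}$. Wang et al. [WPLX26] show that it is fixed-parameter tractable in the number of candidates who beat the favorite. In contrast, we show that counting is already hard when this number is one.

Hardness for a constant number of voters was studied by Bachmeier et al. [BBG+19] for winner determination and by Chen et al. [CFNT17] for candidate control. Peters [Pet26] and Madarasi [Mad26] recently settled the three-voter case of Kemeny's rule. Conitzer, Sandholm, and Lang [CSL07] showed that a cup with a known draw is easy to manipulate, whereas the randomized cup is NP-hard to manipulate for coalitions of weighted voters. We determine the complexity of manipulating the randomized cup with one manipulator, unweighted votes, and an unbounded number of candidates.

**Organization:** Section 2 defines the problems and fixes the starting point of our reductions. Section 3 contains the two constructions and the hardness results. Section 4 lists some open questions.

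# 2 Preliminaries

## 2.1 Elections and Knockout Tournaments

A *vote* is a linear order of the candidates, written from best to worst. A set appearing in a vote stands for its elements in an arbitrary fixed order. A candidate $x$ *beats* a candidate $y$ if a strict majority of the voters prefer $x$ to $y$. With an odd number of voters, this relation is a tournament. Even numbers of voters are treated in Corollary 3.10.

Let $T$ be a tournament on $N=2^r$ candidates. A *seeding* is a listing of the candidates. Its winner is defined recursively: the winners of its two halves meet, and the one who beats the other wins. Two seedings represent the same *draw* if they differ only by exchanges of the two halves at steps of this recursion. Each draw is represented by exactly $2^{N-1}$ seedings. Let $W(T,p)$ be the number of draws won by $p$. Under a uniformly random seeding, $p$ wins with probability
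$$\Pr(T,p)=2^{N-1}\,W(T,p)/N!.$$

The *rank* of a vertex in a rooted tree is its number of children. A *binomial tree* in $T$ is a rooted tree on some of the candidates such that every vertex beats its children, and the children of a vertex of rank $\rho$ have ranks $0,1,\ldots,\rho-1$. If the root has rank $\rho$, the tree has $2^\rho$ vertices.

**Proposition 2.1 (see [Vas10])** *The draws won by $p$ are in bijection with the spanning binomial trees rooted at $p$.*

Indeed, one makes each loser a child of the candidate who eliminates it. Conversely, cutting the edge between the root and its child of highest rank recovers the two halves of the draw, and one continues recursively.

## 2.2 Fixing, Counting, and Manipulation Problems

In each problem, the number of candidates is a power of two.

| TOURNAMENT FIXING (TFP) | |
|---|---|
| **Given:** | An election with majority tournament $T$, and a candidate $p$. |
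| **Question:** | Is $W(T,p)>0$? |

The problem #TFP asks for the value $W(T,p)$. The problem CUP PROBABILITY has a rational number $\lambda$ as an additional input and asks whether $\Pr(T,p)\ge\lambda$. All numbers are written in binary.

| RANDOMIZED CUP MANIPULATION | |
|---|---|
| **Given:** | An even number of votes, a candidate $p$, and a rational number $\lambda$. |
| **Question:** | Can one vote be added so that the resulting majority tournament $T$ satisfies $\Pr(T,p)\ge\lambda$? |

## 2.3 Problems to Be Reduced From

For decision problems we use polynomial-time many-one reductions. For counting problems we use polynomial-time reductions that make a single query.

Let $\varphi$ be a CNF formula with one to three variables per clause. We use the following facts.

1. Deciding whether $\varphi$ is satisfiable is NP-complete [GJ79]. Under the Exponential Time Hypothesis (ETH), it cannot be done in time subexponential in the number of variables plus clauses [IPZ01].
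2. Counting the satisfying assignments is #P-complete [Val79].
3. Given $\Theta$, deciding whether there are at least $\Theta$ satisfying assignments is PP-complete [Sim75].
4. Given $\Theta$ and a set $X$ of variables, deciding whether some assignment to $X$ has at least $\Theta$ satisfying extensions is $\mathrm{NP}^{\mathrm{PP}}$-complete [LGM98].

The last two facts are usually stated for general formulas. They carry over to our formulas by introducing a uniquely determined variable for each gate.

An *exact cover* of a set $U$ by sets $S_1,\ldots,S_n\subseteq U$ is a set of indices whose sets partition $U$. We recall a standard reduction, since we need both its size and its effect on the number of solutions.

**Lemma 2.2** *From $\varphi$ one can construct in polynomial time nonempty sets $S_1,\ldots,S_n$ with union $U$ whose exact covers are in bijection with the satisfying assignments. The total size of the sets is linear in the number of variables plus clauses. For each variable $v$ there is a set $S(v)$ that is in the cover exactly when $v$ is true.*

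**Proof.** Let $U$ consist of the variables $v$, the clauses $\kappa$, and the pairs $(v,\kappa)$ such that $v$ occurs in $\kappa$. For each variable $v$, take the two sets $\{v\}$ and $S(v)=\{v\}\cup\{(v,\kappa): v\text{ occurs in }\kappa\}$. For each clause $\kappa$ and each assignment $\alpha$ to its variables that satisfies it, take the set $\{\kappa\}\cup\{(v,\kappa):\alpha(v)=\text{false}\}$.

An exact cover chooses one set for each variable and one for each clause. Given such a choice, $(v,\kappa)$ is covered exactly once if and only if the sets chosen for $v$ and $\kappa$ agree on the value of $v$. ❑

# 3 Complexity of Knockout Elections with Few Voters

## 3.1 Overview

Table 1 lists our results. They all use the padding of Section 3.2 and the encoding of exact covers of Section 3.3.

| Problem | Voters | Complexity | Reference |
|---|---|---|---|
| TFP | 3 | NP-complete | Theorem 3.8 |
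| #TFP | 3 | #P-complete | Theorem 3.8 |
| CUP PROBABILITY | 3 | PP-complete | Theorem 3.8 |
| #TFP, favorite loses to one candidate | 3 | #P-complete | Theorem 3.9 |
| RANDOMIZED CUP MANIPULATION | $10+1$ | $\mathrm{NP}^{\mathrm{PP}}$-complete | Theorem 3.11 |

Table 1: Overview of results. NP-completeness of TFP for unrestricted tournaments is due to [AGM+18].

## 3.2 Padding Candidates

A *core* consists of a candidate set $K$, a nonempty set $H\subseteq K$ of *captains*, a number $\rho(h)\in\{1,2,3\}$ for each captain $h$, and three votes $V_1,V_2,V_3$ over $K$. We require that
$$|K|=\sum_{h\in H}2^{\rho(h)}$$
and that $V_3$ rank all captains below all other candidates.

A *packing* of a tournament on $K$ is a family of disjoint binomial trees covering $K$, one for each captain $h$, whose root is $h$ and has rank $\rho(h)$. Arcs between two captains play no role in a packing.

The following construction turns packings into winning draws.

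**Construction 3.1** *Let a core with captains $h_0,\ldots,h_{|H|-1}$ be given, and let $N=2^r$ be the smallest power of two with $N\ge64|H|$.*

**The tree.** For $0<v<N$, let $2^{\nu(v)}$ be the largest power of two dividing $v$, and put $\pi(v)=v-2^{\nu(v)}$. Put $\nu(0)=r$. With $\pi$ as the parent function, $\{0,\ldots,N-1\}$ is a rooted tree. The children of $v$ are the numbers $v+2^j$ with $0\le j<\nu(v)$, and the subtree of $v$ is the interval $[v,v+2^{\nu(v)})$. The depth of $v$ is the number of ones in its binary expansion.

**Positions of the captains.** Identify $h_i$ with the vertex
$$64i+32\varepsilon_i+3\cdot2^{\rho(h_i)},$$
where $\varepsilon_i\in\{0,1\}$ is chosen to make its depth odd. Then $\nu(h_i)=\rho(h_i)$ and $\nu(\pi(h_i))=\rho(h_i)+1$. The subtree of $h_i$ lies in $[64i,64i+64)$, so the captains' subtrees are disjoint.

**Padding candidates in $D$.** Let $D$ be the set of vertices outside the captains' subtrees. The candidate set is $D\cup K$, which has exactly $N$ elements, and the favorite is $p=0\in D$. Every nonzero vertex of $D\cup H$ has its parent in $D$, and every vertex of $D$ has its children in $D\cup H$.

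**The votes.** For $t\in\{0,1\}$, let $\eta_t(v)=v$ if $v=0$ or the depth of $v$ is congruent to $t$ modulo two, and let $\eta_t(v)=\pi(v)$ otherwise. Let $O_t$ list vertices by decreasing $\eta_t(v)$, breaking ties by increasing $v$. The votes are:

| # | Ranking of candidates |
|---|---|
| 1 | $D$ in increasing order, then $V_1$ |
| 2 | $V_2$, then $D$ in the order $O_1$ |
| 3 | $V_3$ without the captains, then $D\cup H$ in the order $O_0$ |

Each voter keeps its preference on every pair of core candidates, except possibly on pairs of captains.

**Lemma 3.2** *In the election from Construction 3.1, let $v\in D$.*

1. *The candidate $v$ beats $v+2^j$ for all $j$ with $0\le j<\nu(v)$.*
2. *If $v$ beats a candidate $w\ne0$, then $w\in D\cup H$ and $\pi(w)\le v$.*

**Proof.** For the first part, let $w=v+2^j$. Voter 1 prefers $v$ to $w$. If $v$ has even depth, then $\eta_0(w)=v=\eta_0(v)$, so voter 3 also prefers $v$. If $v$ has odd depth, then $w$ has even depth and so is not a captain. In this case $\eta_1(w)=v=\eta_1(v)$, so voter 2 prefers $v$.

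For the second part, voters 2 and 3 rank all of $K-H$ above $v$, so $w\in D\cup H$. Suppose that $\pi(w)>v$. For both values of $t$,
$$\eta_t(w)\ge\pi(w)>v\ge\eta_t(v).$$
Hence voter 3 prefers $w$ to $v$. So does voter 2, by this inequality if $w\in D$ and because $K$ precedes $D$ if $w\in H$. This contradicts the assumption that $v$ beats $w$. ❑

**Lemma 3.3** *Let $T$ be any tournament on $D\cup K$ that agrees with the majority relation of Construction 3.1 on all pairs containing a padding candidate. Then $W(T,p)$ is the number of packings of the restriction of $T$ to $K$.*

**Proof.** We give a bijection between spanning binomial trees rooted at $0$ and packings.

From trees to packings: Fix a spanning binomial tree rooted at $0$. We prove the following claim for all $v\in D\cup H$, by induction in increasing order of $v$:

> The rank of $v$ is $\nu(v)$. If $v\in D$, its children are exactly the candidates $v+2^j$ with $0\le j<\nu(v)$.

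The root has rank $r=\nu(0)$. For $v>0$, the claim holds for $w=\pi(v)\in D$, so $v$ is a child of $w$. The siblings $w+2^j$ with $j<\nu(v)$ are smaller than $v$, so they occupy the ranks $0,\ldots,\nu(v)-1$. The rank of $v$ therefore lies between $\nu(v)$ and $\nu(w)-1$. If $v$ is a captain, these bounds coincide and the claim holds.

Now let $v\in D$, possibly $v=0$, and let $x$ be a child of $v$. By Lemma 3.2, $x\in D\cup H$ and $\pi(x)\le v$. If $\pi(x)<v$, then by induction $x$ is a child of $\pi(x)$, which is impossible. So $\pi(x)=v$. There are only $\nu(v)$ such candidates, and $v$ has at least $\nu(v)$ children. This proves the claim. It follows that deleting $D$ from the tree leaves a packing.

From packings to trees: Given a packing, add the edge from $\pi(v)$ to $v$ for every nonzero $v\in D\cup H$. By the first part of Lemma 3.2, the result is a spanning binomial tree rooted at $0$. The two maps are inverse to each other, and Proposition 2.1 completes the proof. ❑

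**Remark 3.4** For unrestricted tournaments, Lemma 3.3 already gives a parsimonious reduction from counting perfect matchings in bipartite graphs. Let one side of the graph be the captains, all with $\rho(h)=1$, and let each captain beat exactly its neighbors on the other side. The packings are then the perfect matchings. Three voters cannot produce arbitrary bipartite graphs in this way, so they require the following construction.

## 3.3 Encoding Exact Covers with Three Voters

We represent each set by a cycle of *switches*. Each switch absorbs some weighted *tokens* and leaves one of two pairs of tokens to be absorbed by *collectors*. The weights only serve to define the votes and to analyze them; the election itself is unweighted.

**Construction 3.5** *Let $S_1,\ldots,S_n$ be nonempty sets with union $U$. Put $m=|U|$, $\ell=\sum_e|S_e|\ge m$, and $L=2^m$. Name the elements of $U$ by the numbers $1,2,4,\ldots,2^{m-1}$.*

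**Switches.** For $S_e=\{x_1,\ldots,x_k\}$, create switches $(e,1),\ldots,(e,2k)$, and define
$$(d_{e,1},\ldots,d_{e,2k})=(x_1,\ldots,x_k,-x_1,\ldots,-x_k),\qquad s_{e,t}=(e+2)L+\sum_{t'<t}d_{e,t'}.$$
Since $s_{e,2k+1}=s_{e,1}$, we read $t$ cyclically. For $1\le t\le2k$, the partial sums are the sums of distinct subsets of $U$, so they are distinct numbers in $[0,L)$. Hence all $2\ell$ numbers $s_{e,t}$ are distinct and at least $3L$.

Number the switches $1,\ldots,q$ in any order, where $q=2\ell$. Switch $i$ has an *off side* $2i-1$ and an *on side* $2i$. Its candidates are:

- a captain $g_i$ with $\rho(g_i)=3$;
- three *members* $z_i,u_{2i-1},u_{2i}$;
- three *tokens* $a_j,y_j,b_j$ for each of its two sides $j$.

If switch $i$ is $(e,t)$, its tokens have the following weights $\omega$:

| Side $j$ | $\omega(a_j)$ | $\omega(y_j)$ | $\omega(b_j)$ |
|---|---|---|---|
| off | $L$ | $2L$ | $s_{e,t+1}$ |
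| on | $L+d_{e,t}$ | $2L$ | $s_{e,t}$ |

The sum $\omega(a_j)+\omega(b_j)$ is the same for both sides. We denote it by $\mu_i=L+s_{e,t+1}\ge4L$. Let $A$ and $B$ be the sets of all $a$-tokens and all $b$-tokens. Weights in $A$ lie strictly between $0$ and $2L$, and weights in $B$ are at least $3L$.

**Collectors.** Let $R$ be the multiset containing

- $L+x$ and $L-x$ once for each $x\in U$,
- $L$ with multiplicity $2\ell-2m$, and
- each $s_{e,t}$ once.

For each of its $4\ell$ entries, create a captain $c$ with $\rho(c)=1$, called a *collector*, and let $\omega(c)$ be that entry. Let $C_A$ be the set of collectors of weight less than $2L$, and let $C_B$ be the set of the other collectors. Note that
$$\sum_c\omega(c)=2\ell L+\sum_{e,t}s_{e,t}=\sum_i\mu_i.\tag{3.1}$$

**The votes.** Write $[Z]$ for the set $Z$ listed by nonincreasing weight, with collectors before tokens of the same weight. Define the blocks
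$$\begin{aligned}
F_i&=g_i\;z_i\;\;u_{2i-1}\,a_{2i-1}\,y_{2i-1}\;\;u_{2i}\,a_{2i}\,y_{2i},\\
G_i&=g_i\;z_i\;\;u_{2i-1}\;u_{2i},\\
E_i&=u_{2i}\,a_{2i}\,y_{2i}\,b_{2i}\;\;u_{2i-1}\,a_{2i-1}\,y_{2i-1}\,b_{2i-1}\;\;z_i.
\end{aligned}$$
With $H$ the set of all captains, the votes are:

| Vote | Ranking of candidates |
|---|---|
| $V_1$ | $C_A\quad[B\cup C_B]\quad F_1\cdots F_q$ |
| $V_2$ | $C_B\quad y_1\,b_1\;y_2\,b_2\cdots y_{2q}\,b_{2q}\quad[A\cup C_A]\quad G_q\cdots G_1$ |
| $V_3$ | $E_q\cdots E_1\quad H$ |

There are $10q+4\ell=24\ell$ candidates, and $\sum_h2^{\rho(h)}=8q+8\ell=24\ell$. So this is a core, with $6\ell$ captains.

**Lemma 3.6** *The majority relation of Construction 3.5 has the following properties.*

1. *The noncaptains beaten by $g_i$ are exactly the members of switch $i$.*
2. *The member $z_i$ beats no token, and the tokens beaten by $u_j$ are exactly $a_j$ and $y_j$.*
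3. *No token in $A$ beats a token in $B$. The token $y_j$ beats $b_j$ and no other token in $B$.*
4. *A collector $c$ beats a token $x$ if and only if $\omega(x)\le\omega(c)$.*
5. *The member $z_i$ beats $u_{2i-1}$ and $u_{2i}$. If $i>i'$, every member of switch $i$ beats every member of switch $i'$.*

**Proof.** For part 1, $V_3$ ranks every noncaptain above $g_i$, so $g_i$ needs both other votes. The noncaptains below $g_i$ in $V_2$ are the members of the switches $i'\le i$. The members below $g_i$ in $V_1$ are those of the switches $i'\ge i$.

For part 2, $V_2$ ranks all tokens above all members, so a member needs both $V_1$ and $V_3$. In $V_1$, the tokens below $z_i$ belong to switches $i'\ge i$, whereas in $V_3$ they belong to switches $i'<i$. The tokens below $u_j$ in $V_1$ are the $a_{j'}$ and $y_{j'}$ with $j'\ge j$. In $V_3$ they are the tokens of the sides $j'\le j$.

For part 3, both $V_1$ and $V_2$ rank $B$ above $A$. Moreover, $V_1$ prefers $b_{j'}$ to $y_j$. The vote $V_2$ prefers $y_j$ to $b_{j'}$ exactly when $j\le j'$, and $V_3$ does so exactly when $j\ge j'$.

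For part 4, $V_3$ ranks all tokens above $c$. If $c\in C_A$, then $V_1$ ranks $c$ above all tokens, so $V_2$ decides. If $c\in C_B$, then $V_2$ ranks $c$ above all tokens, so $V_1$ decides. In either case, the tokens below $c$ in the deciding vote are those of weight at most $\omega(c)$.

For part 5, the first statement is supported by $V_1$ and $V_2$, and the second by $V_2$ and $V_3$. ❑

**Lemma 3.7** *The number of packings in Construction 3.5 is $(2\ell-2m)!$ times the number of exact covers.*

**Proof.** Define the *load* of a tree as the total weight of its tokens. We first bound the load of each tree in a packing.

The captain $g_i$ has three children. By Lemma 3.6, they must be its three members. Since this holds for every switch, all other nonroot vertices of the packing are tokens. As $z_i$ beats no token, it has rank $0$. So one member $u_j$ of the switch has rank $2$, and the other, $u_{j'}$, has rank $1$.

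The children of $u_j$ are $a_j$ and $y_j$, and one of them has a child $x$. If $x\in B$, then $x=b_j$ and its parent is $y_j$. Otherwise $\omega(x)\le2L<\omega(b_j)$. The child of $u_{j'}$ is either $y_{j'}$ or the lighter token $a_{j'}$. Hence the load of the tree is at most $4L+\mu_i$. Equality holds exactly for the tree with the edges
$$g_i\to z_i,\qquad g_i\to u_{j'}\to y_{j'},\qquad g_i\to u_j\to a_j,\qquad u_j\to y_j\to b_j.\tag{3.2}$$
This is a binomial tree for either choice of $j$. It leaves the tokens $a_{j'}$ and $b_{j'}$ unused, and we say that it *selects* side $j'$.

The tree of a collector $c$ has load at most $\omega(c)$. By (3.1), our upper bounds add up to $\sum_i(4L+2\mu_i)$, which is the total weight of all tokens. A packing covers all tokens, so every bound is attained.

Thus a packing consists of a selection of one side of each switch, together with a weight-preserving bijection between the collectors and the unused tokens. Conversely, any such selection and bijection form a packing. A bijection exists exactly when the weights of the unused tokens form the multiset $R$, and there are then $(2\ell-2m)!$ bijections.

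It remains to identify the selections that yield $R$. The weight $s_{e,t+1}$ occurs only on the off side of $(e,t)$ and on the on side of $(e,t+1)$. It is left unused exactly once if and only if these two switches both select "on" or both select "off." So the unused $b$-tokens have the required weights exactly when, for each $e$, all switches of $S_e$ agree.

Given such a selection, call $S_e$ chosen if its switches select "on." For $x\in U$, each of the weights $L+x$ and $L-x$ is left unused once for each chosen set containing $x$. All other unused $a$-tokens have weight $L$, and there are $2\ell$ unused $a$-tokens in total. Hence the selection yields $R$ exactly when the chosen sets form an exact cover. ❑

## 3.4 Fixing and Counting

**Theorem 3.8** *For elections with three voters, TFP is NP-complete, #TFP is #P-complete, and CUP PROBABILITY is PP-complete. Under ETH, TFP with three voters and $N$ candidates cannot be solved in time $2^{o(N)}$.*

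**Proof.** Spanning binomial trees can be verified in polynomial time, which gives membership in NP and #P. Comparing a #P function with a given threshold is in PP.

For hardness, apply Lemma 2.2, Construction 3.5, and Construction 3.1 to a formula $\varphi$. This takes polynomial time, since the weights have polynomially many bits. The result is a three-voter election with $N<128\cdot6\ell$ candidates, so $N$ is linear in the number of variables plus clauses. Let $T$ be its majority tournament, and let $\#\varphi$ be the number of satisfying assignments. By Lemmas 3.3 and 3.7,
$$W(T,p)=(2\ell-2m)!\cdot\#\varphi.\tag{3.3}$$
This proves NP-hardness, #P-hardness, and the ETH bound. For PP-hardness, note that $\#\varphi\ge\Theta$ if and only if $\Pr(T,p)\ge\Theta\,(2\ell-2m)!\,2^{N-1}/N!$. ❑

The favorite in this reduction beats only $\log_2N$ candidates. We next show that counting is just as hard for a very strong favorite.

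**Theorem 3.9** *#TFP is #P-complete for elections with three voters in which the favorite loses to exactly one candidate. This remains true if the favorite wins with probability at least $1-\sqrt{2/N'}$, where $N'$ is the number of candidates.*

**Proof.** Take the election from the proof of Theorem 3.8, with $N=2^r$ *old* candidates and votes $P_1,P_2,P_3$. Note that $P_1$ ranks $p$ first. Put $N'=2N^2$. Add a new favorite $f$ and a set $Q$ of $N'-N-1$ further candidates, and use the following votes:

| # | Ranking of candidates |
|---|---|
| 1 | $p\quad f\quad Q\quad(P_1\text{ without }p)$ |
| 2 | $f\quad Q\quad P_2$ |
| 3 | $Q\quad P_3\quad f$ |

The relation among the old candidates is unchanged, and every candidate in $Q$ beats every old candidate. The favorite $f$ loses to $p$ and beats everyone else.

For $0\le j\le r$, let $w_j$ be the number of sequences of $2^j$ distinct old candidates whose knockout winner is $p$. In particular, $w_r=2^{N-1}W(T,p)\le N!$.

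The favorite $f$ is eliminated in round $j+1$ exactly when $p$ wins the block of $2^j$ positions that supplies $f$'s opponent in that round. This block does not contain $f$. If it contains a candidate from $Q$, its winner is in $Q$. So it must consist of old candidates, and $j\le r$.

To count the seedings that $f$ loses, choose the position of $f$, then the contents of this block, and then the order of the remaining candidates. Their number is
$$\Lambda=N'\sum_{j=0}^r w_j\,(N'-1-2^j)!.$$
One query to #TFP determines $\Lambda$. Now let
$$M=\frac{(N'-1-N/2)!}{(N'-1-N)!}.$$
This is a product of $N/2$ integers, each at least $N'-N\ge N^2$. Hence $M\ge N^N>N!\ge w_r$. For $j<r$, the integer $(N'-1-2^j)!/(N'-1-N)!$ is divisible by $M$. Therefore
$$w_r=\frac{\Lambda}{N'\,(N'-1-N)!}\bmod M,$$
and (3.3) gives $\#\varphi$.

Finally, $f$ can lose only if $p$'s first opponent is outside $Q$. This has probability $N/(N'-1)\le1/N=\sqrt{2/N'}$. ❑

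With an even number of voters, one can either resolve tied contests by a linear order given with the input or admit only elections without ties. We obtain a complete classification in both models.

**Corollary 3.10** *Fix the number $k$ of voters. With a tie-breaking order, Theorems 3.8 and 3.9 hold for every $k\ge2$. For elections without ties, they hold for every $k\notin\{1,2,4\}$. In the remaining cases, TFP, #TFP, and CUP PROBABILITY are solvable in polynomial time.*

**Proof.** Adding two opposite votes preserves the majority relation, which handles all odd $k\ge3$. For even $k$, a tie-breaking order has the same effect as a $(k+1)$st vote, which completes the first model. In the second model, doubling the three votes and adding opposite pairs handles all even $k\ge6$.

For $k=1$, and for $k=2$ without ties, the tournament is a linear order. For $k=4$ without ties, each arc is supported by at least three voters. A directed triangle would need a total support of nine, but each voter supports at most two of its arcs. So this tournament is a linear order as well. In all these cases the top candidate wins every draw. ❑

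## 3.5 Manipulation

We now modify some switches so that a single tied contest determines which side they select. The manipulator, who breaks the ties, then controls these switches.

**Theorem 3.11** *RANDOMIZED CUP MANIPULATION is $\mathrm{NP}^{\mathrm{PP}}$-complete, even with ten nonmanipulating voters.*

**Proof.** For membership, guess the additional vote and make one query to CUP PROBABILITY.

For hardness, let $(\varphi,X,\Theta)$ be an instance of the fourth problem in Section 2.3. Apply Lemma 2.2 and Construction 3.5. For each $v\in X$, call one switch of the set $S(v)$ *controlled*. Call the other switches *ordinary*, and number the switches so that the controlled ones come last.

For each controlled switch $i$, delete its two $y$-tokens and insert two new members $z_i',z_i''$ directly after $z_i$ in all three votes. They compare with all other candidates as $z_i$ does. We call $z_i,z_i',z_i''$ the *$z$-members*. The result is again a core, and we apply Construction 3.1 to it. Take two copies of each of the resulting three votes.

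We add four votes, using a standard form of McGarvey's construction [McG53]. Given disjoint ordered pairs of candidates, let one vote list the pairs in succession, followed by the remaining candidates. Let a second vote be its reverse, except that it keeps the order within each pair. Together, these two votes add two to the margin of each given pair and change no other margin.

Apply this device twice:

- once to the pairs $(a_j,b_j)$ for all sides $j$ of controlled switches;
- once to those same pairs together with the pairs $(u_{2i},u_{2i-1})$ for all controlled switches $i$.

Before the additions, $b_j$ beat $a_j$ by a margin of two, and $u_{2i-1}$ beat $u_{2i}$ by a margin of two. Afterwards, in each controlled switch, $a_j$ beats $b_j$ by a margin of two and the two $u$-members are tied. All other margins are unchanged and at least two in absolute value.

The manipulator can therefore orient the tied pairs arbitrarily, since they are disjoint, and can change nothing else. Fix an orientation, and let $T$ be the resulting tournament. By Lemma 3.3, $W(T,p)$ is the number of packings. We examine the trees of a packing as in Lemma 3.7.

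**Ordinary switches and collectors.** The members of an ordinary switch are still the children of their captain. They beat no member of a controlled switch, so their own children are tokens. The vertex at depth three could now be a member of a controlled switch, but it would then contribute nothing to the load. Hence the bound $4L+\mu_i$ still holds, with equality exactly for the trees (3.2). The tree of a collector $c$ still has load at most $\omega(c)$.

**Controlled switches.** We show, in increasing order of $i$, that the tree of a controlled switch $i$ contains all five of its members and exactly two tokens. The children of $g_i$ are members of switch $i$. Members of earlier switches lie in their own trees, and members of later switches beat those of switch $i$. So every child of a member of switch $i$ is a token or another member of switch $i$. There are two cases.

1. *The rank-two child of $g_i$ is a $z$-member.* Its children are then members. Only two vertices can be tokens: the vertex at depth three and the child of the rank-one child of $g_i$. Both have members as parents, so any tokens in these positions are in $A$. The load is less than $4L\le\mu_i$.

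2. *The rank-two child of $g_i$ is $u_j$.* Let $j'$ be the other side. Since $u_j$ loses to the $z$-members, its children must be $a_j$ and $u_{j'}$. In particular, the manipulator has made $u_j$ beat $u_{j'}$. The other two subtrees of $g_i$ consist of the three $z$-members. Besides $a_j$, only the vertex at depth three can be a token. It is in $B$ only if it is $b_j$ with parent $a_j$. So the load is at most $\mu_i$, with equality exactly in that situation.

In both cases, at most two of the seven nonroot vertices can be anything other than members of switch $i$. As there are only five such members, the tree contains all of them. The two remaining vertices are tokens, except possibly for a child of $a_j$ in the second case, which might be a member of a later controlled switch. This cannot occur either. The same argument places all five members of that later switch in its own tree, and it uses only that the earlier trees contain their own members.

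Thus the load of a controlled switch is at most $\mu_i$. A tree attaining this bound leaves $a_{j'}$ and $b_{j'}$ unused, where $u_{j'}$ is the loser of the tied contest. That is, it selects the side determined by the manipulator. There are exactly three such trees, one for each choice of the $z$-member that is the rank-zero child of $g_i$.

**Counting.** The tokens of a controlled switch have total weight $2\mu_i$. By (3.1), the upper bounds on the loads again add up to the total weight of all tokens, so all of them are attained. The rest of the proof of Lemma 3.7 applies unchanged, with the selections of the controlled switches prescribed.

These selections correspond to an assignment $\alpha$ to $X$, and the manipulator can obtain every assignment. Writing $\#\varphi(\alpha)$ for the number of satisfying extensions of $\alpha$, we have
$$W(T,p)=3^{|X|}\,(2\ell-2m)!\cdot\#\varphi(\alpha).$$
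Set $\lambda=\Theta\cdot3^{|X|}(2\ell-2m)!\,2^{N-1}/N!$. The manipulator can achieve $\Pr(T,p)\ge\lambda$ if and only if some $\alpha$ has at least $\Theta$ satisfying extensions. ❑

# 4 Conclusions and Open Questions

Counting the winning draws of a balanced knockout tournament is #P-complete, even for three voters and a favorite who loses to a single opponent. Both restrictions are best possible for odd electorates, since the problem is trivial with one voter or with a favorite who loses to nobody. Three voters also suffice to make fixing the draw NP-complete. Making the draw by lot raises the complexity of single-voter manipulation from polynomial time to $\mathrm{NP}^{\mathrm{PP}}$-completeness.

We have not tried to minimize the number of voters in Theorem 3.11, and we do not know whether two nonmanipulators suffice. Our results also do not determine the complexity of deciding whether a candidate has the *highest* winning probability. Finally, Lemma 3.3 relies on the bracket being balanced, and it would be interesting to classify the counting problem for other bracket shapes.

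# References

[AGM+18] H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg, and T. Walsh. Fixing balanced knockout and double elimination tournaments. *Artificial Intelligence* 262, 2018. Preliminary version in *Proc. AAAI*, 2014.

[BBG+19] G. Bachmeier, F. Brandt, C. Geist, P. Harrenstein, K. Kardel, D. Peters, and H. G. Seedig. $k$-Majority digraphs and the hardness of voting with a constant number of voters. *Journal of Computer and System Sciences* 105, 2019.

[BTT92] J. Bartholdi, C. Tovey, and M. Trick. How hard is it to control an election? *Mathematical and Computer Modelling* 16, 1992.

[CFNT17] J. Chen, P. Faliszewski, R. Niedermeier, and N. Talmon. Elections with few voters: Candidate control can be easy. *Journal of Artificial Intelligence Research* 60, 2017.

[CSL07] V. Conitzer, T. Sandholm, and J. Lang. When are elections with few candidates hard to manipulate? *Journal of the ACM* 54(3), 2007.

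[GJ79] M. Garey and D. Johnson. *Computers and Intractability*. Freeman, 1979.

[IPZ01] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63, 2001.

[KV15] M. Kim and V. Vassilevska Williams. Fixing tournaments for kings, chokers, and more. *Proc. IJCAI*, 2015.

[LGM98] M. Littman, J. Goldsmith, and M. Mundhenk. The computational complexity of probabilistic planning. *Journal of Artificial Intelligence Research* 9, 1998.

[LPR+07] J. Lang, M. S. Pini, F. Rossi, K. B. Venable, and T. Walsh. Winner determination in sequential majority voting. *Proc. IJCAI*, 2007.

[Mad26] P. Madarasi. The complexity of Kemeny aggregation with three rankings. arXiv:2607.28588, 2026.

[McG53] D. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica* 21, 1953.

[Pet26] D. Peters. Kemeny rank aggregation is NP-hard for three voters. arXiv:2607.25540, 2026.

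[Sim75] J. Simon. *On Some Central Problems in Computational Complexity*. PhD thesis, Cornell University, 1975.

[Suk21] W. Suksompong. Tournaments in computational social choice: Recent developments. *Proc. IJCAI*, 2021.

[Val79] L. Valiant. The complexity of enumeration and reliability problems. *SIAM Journal on Computing* 8, 1979.

[VAS09] T. Vu, A. Altman, and Y. Shoham. On the complexity of schedule control problems for knockout tournaments. *Proc. AAMAS*, 2009.

[Vas10] V. Vassilevska Williams. Fixing a tournament. *Proc. AAAI*, 2010.

[WPLX26] Z. Wang, J. Peng, Y. Liu, and M. Xiao. How hard is it to rig a tournament when few players can beat or be beaten by the favorite? arXiv:2601.08530, 2026.
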